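# Logarithmic natural connections: Collision and splitting of characteristic velocities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the theory of natural connections to points where characteristic velocities of a semi-Hamiltonian system coincide. At a non-degenerate collision the connection is logarithmic, with the residues of weighted $\epsilon$-systems. If the total weights are not integers, the system is glued in a unique way from the system induced on the collision locus and from the transversal slices, and these data are arbitrary. We then show that the Riemann invariants of any system with flat natural connection can be split, with arbitrary multiplicities, without destroying flatness. In the bi-flat case the splitting is unique.

## 1. Introduction

Lorenzoni and Pedroni [LP] attached to every semi-Hamiltonian system
$$u^i_t=v^i(u)\,u^i_x,\qquad i=1,\dots,n,\tag{1.1}$$
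a torsionless connection, called the natural connection, which is built from the functions
$$\Gamma_{ij}=\frac{\partial_jv^i}{v^j-v^i},\qquad i\ne j.\tag{1.2}$$
They proved that it is flat for the $\epsilon$-system, $v^i=u^i-\epsilon\sum_ku^k$, and obtained from this $n$ chains of commuting flows. Lorenzoni [L] extended the flatness to the weighted $\epsilon$-system $v^i=u^i-\sum_k\epsilon_ku^k$, which is in fact bi-flat. The construction of the connection was later extended to regular non-diagonalisable systems [LPG] and to cyclic $F$-manifolds [AL2].

All these constructions require the operator of the system to be cyclic. For (1.1) this means $v^i\neq v^j$. This paper deals with the points where that assumption fails. The velocities may collide in any number of clusters, of any size.

Our first result (Theorem 3.3) is that, in suitable Riemann invariants, the singular part of the natural connection at a non-degenerate collision is always that of a sum of weighted $\epsilon$-systems. We use this to extend Tsarev's description of the commuting flows to collision points. For constant non-resonant weights, the $n$ chains of [LP] persist even when the connection is not flat (Theorem 4.2).

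The main result (Theorem 5.1) is a gluing theorem. A system with $r$ clusters induces an $r$-component system on the collision locus, and one system on each transversal slice. If the total weights of the clusters are not integers, these data can be prescribed arbitrarily and determine the natural connection. The statement fails for every integer total weight.

In the last part we generalise the flatness theorems of [LP, L]. *Every* system with flat natural connection is induced by larger systems with flat natural connection, with arbitrary cluster sizes and constant weights of non-integer sum. If the given system is bi-flat, exactly one of them is bi-flat (Theorem 6.1). The weighted $\epsilon$-system is the case $r=1$, that is, the splitting of the Hopf equation.

For Frobenius manifolds, coalescence of canonical coordinates has been studied at semisimple points, where the connection has no pole [CDG], and along caustics, which carry induced structures [S, R]. Here no metric is present, and flatness is not assumed until Section 6. Solutions of the Darboux system in Miwa coordinates of the KP hierarchy appear in [KM], and confluences of Lauricella functions in [KK]. We know of no earlier reconstruction of a system from its collision locus. We use two classical tools: the Cauchy problem for Fuchsian equations [BG], and the dressing of conjugate nets by vectorial fundamental transformations (see [ZM, D]). What we need of them is proved below.

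## 2. The natural connection and Tsarev's linear systems

All functions are holomorphic or meromorphic germs at the origin. The semi-Hamiltonian condition $\partial_k\Gamma_{ij}=\partial_j\Gamma_{ik}$ for the functions (1.2) is equivalent [T] to
$$\partial_k\Gamma_{ij}=\Gamma_{ik}\Gamma_{kj}+\Gamma_{ij}(\Gamma_{jk}-\Gamma_{ik}),\qquad i,j,k\ \text{distinct}.\tag{2.1}$$
The velocities $w^i$ of the commuting flows and the differentials $\theta$ of the conserved densities solve
$$\partial_jw^i=\Gamma_{ij}(w^j-w^i),\qquad i\ne j,\tag{2.2}$$
$$\partial_j\theta_i=\Gamma_{ij}\theta_i+\Gamma_{ji}\theta_j,\qquad i\ne j.\tag{2.3}$$
Let $\partial_i\circ\partial_j=\delta_{ij}\partial_i$ and $e=\sum_i\partial_i$. The natural connection of a solution of (2.1) is
$$(\nabla X)^i=dX^i-\sum_{j\ne i}\Gamma_{ij}\,(X^i-X^j)\,d(u^i-u^j).\tag{2.4}$$
It is shown in [LP, Section 3], using only (2.1), that $\nabla$ is torsionless, that $\nabla e=0$, that the tensor $\nabla\circ$ is symmetric, and that
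$$X\circ R(Y,Z)+Y\circ R(Z,X)+Z\circ R(X,Y)=0.\tag{2.5}$$

Let $\pi_j$ be the projection on the $j$-th component, and let $e$ act on components. We put
$$\mathcal D_j=\nabla_j-\pi_je,$$
both on vector fields and on 1-forms. The flatness criterion in the next lemma is well known (see [L, LPG]).

**Lemma 2.1.** *The operators $\mathcal D_j$ commute and $\sum_j\mathcal D_j=0$. Systems (2.2) and (2.3) are equivalent to $\mathcal D_jw=0$ and $\mathcal D_j\theta=0$ for all $j$. The connection $\nabla$ is flat if and only if $e(\Gamma_{ij})=0$ for all $i\ne j$.*

*Proof.* By (2.4) we have $\nabla_e=e$, so $\sum_j\mathcal D_j=0$. The components $i\ne j$ of $\mathcal D_jw=0$ and $\mathcal D_j\theta=0$ are (2.2) and (2.3). The components $i=j$ then follow from $\sum_j\mathcal D_j=0$.

The symmetry of $\nabla\circ$ gives $\nabla_j\pi_k=\nabla_k\pi_j$. Hence, on vector fields,
$$[\mathcal D_j,\mathcal D_k]=R(\partial_j,\partial_k)+\pi_jR(\partial_k,e)+\pi_kR(e,\partial_j),$$
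which vanishes by (2.5). The operators on 1-forms are minus the formal adjoints of those on vector fields, so they commute as well.

The same identity shows that $R=0$ if and only if $R(e,\partial_j)=[e,\nabla_j]$ vanishes for all $j$. $\square$

## 3. Collisions of characteristic velocities

Let (1.1) be a semi-Hamiltonian system with holomorphic velocities. Write $i\sim j$ if $v^i(0)=v^j(0)$. The equivalence classes $I_1,\dots,I_r$ are called *clusters*.

**Definition 3.1.** The origin is a *non-degenerate collision* if the following hold there:

1. $\partial_jv^i\neq0$ and $\partial_j(v^i-v^j)\ne0$, for distinct $i,j$ in a cluster;
2. $d(v^i-v^j)\wedge d(v^i-v^k)\ne0$, for distinct $i,j,k$ in a cluster.

Thus the hypersurfaces $v^i=v^j$ are distinct, non-characteristic, and actual poles of (1.2). For $\epsilon\ne0$, every point where velocities of the $\epsilon$-system coincide is of this kind.

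**Definition 3.2.** Fix a partition into clusters and functions $\epsilon_j(u^j)$ with $\epsilon_j(0)\ne0$. Put
$$\Gamma^0_{ij}=\frac{\epsilon_j(u^j)}{u^i-u^j}\quad\text{if }i\sim j,\qquad \Gamma^0_{ij}=0\quad\text{otherwise}.$$
A solution of (2.1) is *logarithmic, with weights $\epsilon_j$*, if all $\Gamma_{ij}-\Gamma^0_{ij}$ are holomorphic. The *total weight* of $I_\alpha$ is $\mu_\alpha(s)=\sum_{j\in I_\alpha}\epsilon_j(s)$.

A cluster with one element carries no weight. For such a cluster we agree that $\epsilon_j/\mu_\alpha=1$, and all conditions on $\mu_\alpha$ are void. For constant weights, $\Gamma^0$ is the solution of (2.1) given by a direct sum of weighted $\epsilon$-systems. We denote its natural connection, which is flat, by $\nabla^0$.

**Theorem 3.3.** *At a non-degenerate collision there are Riemann invariants in which (1.2) is a logarithmic solution of (2.1). In these coordinates, up to holomorphic terms,*
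$$\nabla=d-\sum_{i<j,\ i\sim j}A_{ij}\,d\ln(u^i-u^j),\qquad A_{ij}X=(X^i-X^j)(\epsilon_j\partial_i-\epsilon_i\partial_j).$$

*Proof.* For distinct $i\sim j$, the function $\Gamma_{ij}$ has a simple pole along the smooth hypersurface $Z_{ij}=\{v^i=v^j\}$. Let $k\ne i,j$. By condition 2, $\Gamma_{ik}$ is holomorphic at a generic point of $Z_{ij}$. Hence so is $\partial_k\Gamma_{ij}=\partial_j\Gamma_{ik}$.

The absence of a double pole in $\partial_k\Gamma_{ij}$ means that $\partial_k$ is tangent to $Z_{ij}$. By condition 1, $Z_{ij}$ is therefore a graph $u^j=\psi(u^i)$ with $\psi'(0)\ne0$.

Fix an index $i_0$ in each cluster, and reparametrise the other Riemann invariants of the cluster so that $Z_{i_0j}=\{u^{i_0}=u^j\}$. The graph $Z_{jk}$ contains $Z_{i_0j}\cap Z_{i_0k}$, so it is $\{u^j=u^k\}$.

On $Z_{ij}$ the function $(u^i-u^j)\Gamma_{ij}$ equals
$$\epsilon_{ij}=\frac{\partial_jv^i}{\partial_jv^i-\partial_jv^j}\neq0 .$$
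Since $\partial_k\Gamma_{ij}$ has no simple pole either, $\epsilon_{ij}$ depends only on $u^j$. If $i,j,k$ are distinct and in the same cluster, then $\partial_jv^i=\partial_jv^k$ on $Z_{ik}$. Evaluating at $u^i=u^j=u^k$ gives $\epsilon_{ij}=\epsilon_{kj}$. So $\Gamma$ is logarithmic, and the formula for $\nabla$ follows from (2.4). $\square$

From now on $\Gamma$ is a logarithmic solution. The *collision locus* is
$$Z=\{u^i=u^j\ \text{whenever}\ i\sim j\},$$
with coordinates $z^\alpha=u^i$, $i\in I_\alpha$.

Let $i\sim j$ and $k\not\sim i$. The residues along $u^i=u^j$ of the equations (2.1) for $\partial_k\Gamma_{ij}$ and $\partial_j\Gamma_{ki}$ give
$$\Gamma_{ik}=\Gamma_{jk},\qquad \epsilon_j\Gamma_{ki}=\epsilon_i\Gamma_{kj}\qquad\text{on }u^i=u^j.\tag{3.1}$$
Hence for $i\in I_\alpha$, $j\in I_\beta$ and $\alpha\ne\beta$ we can define, on $Z$,
$$\bar\Gamma_{\alpha\beta}=\sum_{k\in I_\beta}\Gamma_{ik},\qquad\text{and we have}\qquad\mu_\beta\Gamma_{ij}=\epsilon_j\bar\Gamma_{\alpha\beta}.\tag{3.2}$$
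Summing (2.1) over $j\in I_\beta$ and $k\in I_\gamma$ shows that $\bar\Gamma$ is a holomorphic solution of (2.1) in $r$ variables. We call it the *induced solution*.

The $\alpha$-th *slice* of $\Gamma$ consists of the functions $\Gamma_{ij}$ with $i,j\in I_\alpha$, evaluated at $u^k=0$ for $k\notin I_\alpha$. It is a logarithmic solution with a single cluster.

## 4. Commuting flows at a collision

We pose the Cauchy problem on the integral curve $\Lambda$ of $e$ through the origin. Put
$$s=\frac1n\sum_ju^j,\qquad\xi^j=u^j-s,\qquad N=\sum_j\xi^j\partial_j,\qquad\Xi=\operatorname{diag}(\xi^1,\dots,\xi^n).$$
Then $\Lambda=\{\xi=0\}$, $e=\partial_s$, and $N$ counts the degree in $\xi$. In this section a subscript $d$ denotes the homogeneous part of degree $d$ in $\xi$.

The operator $\mathcal N=\sum_j\xi^j\mathcal D_j$ equals $N-G-\Xi e$ on vector fields and $N+G^\top-\Xi e$ on 1-forms, where
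$$(Gw)^i=\sum_{j\ne i}(u^i-u^j)\Gamma_{ij}(w^i-w^j).$$
The matrix $G$ is holomorphic, and $(G_0w)^i=\sum_{j\sim i}\epsilon_j(s)(w^i-w^j)$. The eigenvalues of $G_0$ are $0$ and the total weights $\mu_\alpha(s)$.

**Lemma 4.1.** *Let $B$ be a holomorphic matrix such that $d-B_0(0)$ is invertible for all integers $d\ge1$. There is $K>0$ with the following property for all small $\rho$. Let $M_0(s)$ be a bounded holomorphic vector or matrix on $|s|<\rho$, with $B_0M_0=0$. Then the equation $(N-B-\Xi e)M=0$ has a unique formal solution $M=M_0+M_1+\cdots$, and*
$$|M_d|\le\sup|M_0|\left(\frac{K|\xi|}{\rho-|s|}\right)^{d}.$$

*Proof.* The equation is the recursion
$$(d-B_0)M_d=\Xi\,\partial_sM_{d-1}+\sum_{b=1}^dB_bM_{d-b}.$$
For some $C$ and all small $s$ we have $|(d-B_0)^{-1}|\le C/d$ and $|B_b|\le(C|\xi|)^b$.

Let $\rho\le1$, and assume the estimate in degrees below $d$. Cauchy's inequality on a circle of radius $(\rho-|s|)/d$ gives
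$$|\partial_sM_{d-1}|\le3d\,\sup|M_0|\,(K|\xi|)^{d-1}(\rho-|s|)^{-d}.$$
The estimate in degree $d$ follows if $K$ is so large that $3C/K+C\sum_{b\ge1}(C/K)^b\le1$. $\square$

**Theorem 4.2.** *Let $\Gamma$ be a logarithmic solution.*

*(a) Suppose that no $\mu_\alpha(0)$ is a positive integer. For arbitrary $f_1(s),\dots,f_r(s)$, system (2.2) has a unique holomorphic solution with $w^i|_\Lambda=f_\alpha$ for $i\in I_\alpha$. These are all its holomorphic solutions.*

*(b) Suppose that no $\mu_\alpha(0)$ is zero or a negative integer. The same holds for (2.3), with data $\theta_i|_\Lambda=\epsilon_ig_\alpha/\mu_\alpha$, where $g_1(s),\dots,g_r(s)$ are arbitrary.*

*(c) Suppose that the weights are constant, that no $\mu_\alpha$ is an integer, and that no two of them differ by a non-zero integer. Then $\nabla^0$ has a basis $X_1,\dots,X_n$ of homogeneous flat vector fields. For every $p$ and every $g(s)$, system (2.2) has a solution $X_p[g]=MX_p$, with $M$ a holomorphic matrix, whose term of lowest degree in $\xi$ is $g(s)X_p$.*

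*Proof.* (a) A holomorphic solution satisfies $w^i=w^j$ on $u^i=u^j$ for $i\sim j$, so its values on $\Lambda$ have the stated form. Conversely, such values lie in the kernel of $G_0$. By Lemma 4.1 they extend to a unique holomorphic $w$ with $\mathcal Nw=0$.

It remains to show that $y=\mathcal D_kw$ vanishes. We have $[\mathcal D_k,\xi^j]=\delta^j_k-1/n$, so Lemma 2.1 gives $[\mathcal D_k,\mathcal N]=\mathcal D_k$. Hence
$$(\mathcal N+1)y=0.\tag{4.1}$$
The expansion of $y$ could start in degree $-1$. That term vanishes, because the components of $w_0$ agree within each cluster. If the first non-zero term of $y$ had degree $d-1\ge0$, then by (4.1) it would lie in the kernel of $d-G_0$, which is trivial. So $y=0$.

(b) The proof is the same, with $-G^\top$ in place of $G$. A holomorphic solution satisfies $\epsilon_j\theta_i=\epsilon_i\theta_j$ on $\Lambda$ for $i\sim j$, and this condition is the vanishing of the term of degree $-1$ in $\mathcal D_k\theta$.

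(c) A flat field of $\nabla^0$ satisfies $e(X)=0$ and $NX=G_0X$. Since $\nabla^0$ is invariant under dilations, $N$ acts on the space of flat fields. It acts there as the diagonalisable matrix $G_0$. This gives a basis with $NX_p=G_0X_p=\nu X_p$, where $\nu$ is $0$ or a total weight.

Apply Lemma 4.1 with $B=G-\nu$ and $M_0=g\Pi$, where $\Pi$ is the spectral projection of $G_0$ for $\nu$. Then $w=MX_p$ satisfies $\mathcal Nw=0$. The term of degree $\nu-1$ in $\mathcal D_kw$ is $g\nabla^0_kX_p=0$. The higher terms vanish by (4.1), since $\nu+d-G_0$ is invertible for $d\ge1$. $\square$

**Remark 4.3.** The fields $X_p[s^a/a!]$, $a\ge0$, form $n$ chains of commuting flows, whether or not $\nabla$ is flat. If it is flat, then $e(G)=0$, and uniqueness gives $e(X_p[g])=X_p[g']$. Thus $\nabla_jX_p[g]=\partial_j\circ X_p[g']$, which is the recursion of the principal hierarchy. For the $\epsilon$-system, the values excluded in (a) are $\epsilon=k/n$ with $k\ge1$. These are the critical values found in [LP].

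**Proposition 4.4.** *Under the hypothesis of Theorem 4.2(a), restriction to $Z$ is a bijection from the holomorphic solutions $w$ of (2.2) to the solutions $\bar w$ of (2.2) for $\bar\Gamma$. The flow $w$ has a non-degenerate collision with clusters $I_\alpha$ if and only if the $\bar w^\alpha(0)$ are distinct and $\partial_\alpha\bar w^\alpha(0)\ne0$ whenever $|I_\alpha|>1$.*

*Proof.* The restriction solves (2.2) for $\bar\Gamma$, by (3.2). Both spaces are parametrised by the values on $\Lambda\subset Z$, which proves the first claim.

For $i,j\in I_\alpha$, the difference $w^i-w^j$ is divisible by $u^i-u^j$. The value $c$ of the quotient at the origin does not depend on $i,j$, because the three differences formed from any three indices add up to zero. By (2.2), at the origin,
$$\partial_jw^i=-\epsilon_jc\quad(j\ne i),\qquad \partial_iw^i=(1-\epsilon_i)c,\qquad\partial_\alpha\bar w^\alpha=(1-\mu_\alpha)c.$$
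The conditions of Definition 3.1 hold exactly when $c\ne0$. $\square$

## 5. The gluing theorem

**Theorem 5.1.** *Fix clusters and weights with $\mu_\alpha(0)\notin\mathbb Z$. Let $\bar\Gamma$ be any holomorphic solution of (2.1) in $r$ variables. For each $\alpha$, take any logarithmic solution in the variables $u^i$, $i\in I_\alpha$, with one cluster and the given weights. Then there is exactly one logarithmic solution $\Gamma$ that induces $\bar\Gamma$ and has these slices.*

Together with Theorem 3.3 and Proposition 4.4, this gives the following statement about systems.

**Corollary 5.2.** *Let $\bar v$ be an $r$-component semi-Hamiltonian system with distinct $\bar v^\alpha(0)$, and with $\partial_\alpha\bar v^\alpha(0)\ne0$ whenever $|I_\alpha|>1$. For any slices with $\mu_\alpha(0)\notin\mathbb Z$, exactly one semi-Hamiltonian system with a non-degenerate collision has these slices and restricts to $\bar v$ on $Z$. Up to a change of Riemann invariants, every system with a non-degenerate collision and $\mu_\alpha(0)\notin\mathbb Z$ arises in this way.*

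The proof of Theorem 5.1 occupies the next three subsections. From here on, degrees and orders of vanishing refer to all the variables.

### 5.1 Uniqueness

Let $\Gamma\neq\Gamma'$ be logarithmic solutions with the same weights and the same induced solution. The differences $\delta_{ij}=\Gamma_{ij}-\Gamma'_{ij}$ are holomorphic. Let $d$ be their least order of vanishing at the origin, and let $\hat\delta_{ij}$ be their parts of degree $d$. Let $\hat\Gamma$ be $\Gamma^0$ with the constant weights $\epsilon_j(0)$.

Subtracting the two copies of (2.1) and keeping the terms of degree $d-1$, we get
$$\partial_k\hat\delta_{ij}=\hat\Gamma_{ik}\hat\delta_{kj}+\hat\delta_{ik}\hat\Gamma_{kj}+\hat\Gamma_{ij}(\hat\delta_{jk}-\hat\delta_{ik})+\hat\delta_{ij}(\hat\Gamma_{jk}-\hat\Gamma_{ik}).\tag{5.1}$$

First let $i\in I_\alpha$ and $j\in I_\beta$, with $\alpha\ne\beta$. Then (5.1) says three things:

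- $\hat\delta_{ij}$ depends only on the variables of $I_\alpha$ and $I_\beta$;
- in the index $i$ and the variables of $I_\alpha$, it solves (2.2) for $\hat\Gamma$;
- in the index $j$ and the variables of $I_\beta$, it solves (2.3) for $\hat\Gamma$.

By (3.2), $\hat\delta_{ij}$ vanishes on $Z$. By Theorem 4.2(b), it vanishes whenever the variables of $I_\alpha$ are equal. By Theorem 4.2(a), it vanishes identically.

Now let $i,j\in I_\alpha$. Then (5.1) gives $\partial_k\hat\delta_{ij}=0$ for $k\notin I_\alpha$. If the slices of $\Gamma$ and $\Gamma'$ agree, it follows that $\hat\delta=0$, a contradiction. This proves uniqueness.

When all clusters have one element, (5.1) says that $\hat\delta_{ij}$ depends only on $u^i$ and $u^j$. We recover the classical fact that a holomorphic solution $\bar\Gamma$ is determined by the restriction of each $\bar\Gamma_{\alpha\beta}$ to the $(z^\alpha,z^\beta)$-plane.

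### 5.2 The dressing

Let $S$ be the direct sum of the prescribed slices, so that $S_{ij}=0$ for $i\not\sim j$. It solves (2.1).

For small $\rho$, let $\mathcal B$ be the Banach space of $r$-tuples $f=(f_\alpha(\sigma))$ of power series that converge absolutely for $|\sigma|\le\rho$. For $i\in I_\alpha$, let $\ell_i(u)f$ be the $i$-th component of the solution given by Theorem 4.2(a) for the $\alpha$-th slice, with datum $f_\alpha$. Define $\ell_i^*(u)g$ in the same way from Theorem 4.2(b).

By Lemma 4.1, $\ell_i$ and $\ell_i^*$ are bounded functionals on $\mathcal B$, holomorphic in $u$ near the origin. They solve (2.2) and (2.3) for $S$. Hence, for $j\ne k$,
$$\partial_k(\ell_j^*\otimes\ell_j)=S_{jk}\,\ell_j^*\otimes\ell_k+S_{kj}\,\ell_k^*\otimes\ell_j,$$
which is symmetric in $j,k$. So there is an operator $\Omega(u):\mathcal B\to\mathcal B^*$ with $\Omega(0)=0$ and $\partial_j\Omega=\ell_j^*\otimes\ell_j$.

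Take $f\in\mathcal B$ with all $f_\alpha(0)=1$, and an $r\times r$ matrix $F(\sigma,\tau)$ of absolutely convergent double series. A functional written to the left of $F$ acts on $\sigma$ and on the first index. One written to the right acts on $\tau$ and on the second index. In this way $F$ maps $\mathcal B^*$ to $\mathcal B$.

For small $u$, the Neumann series
$$\kappa=(1-F\Omega)^{-1}F,\qquad\phi=(1-F\Omega)^{-1}f$$
converge. They give the unique solution of
$$\partial_j\kappa=(\kappa\ell_j^*)\otimes(\ell_j\kappa),\qquad\partial_j\phi=(\kappa\ell_j^*)(\ell_j\phi),\qquad(\kappa,\phi)|_{u=0}=(F,f).\tag{5.2}$$

**Lemma 5.3.** *Put $H_i=\ell_i\phi$ and $q_{ij}=\ell_i\kappa\ell_j^*$. Then*
$$\Gamma_{ij}=(S_{ij}+q_{ij})\,\frac{H_j}{H_i}\tag{5.3}$$
*is a logarithmic solution with the same weights as $S$.*

*Proof.* For distinct $i,j,k$, equations (5.2) give
$$\partial_kH_i=S_{ik}(H_k-H_i)+q_{ik}H_k,$$
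$$\partial_kq_{ij}=S_{ik}(q_{kj}-q_{ij})+S_{jk}q_{ij}+S_{kj}q_{ik}+q_{ik}q_{kj}.$$
With $b_{ij}=S_{ij}+q_{ij}$, and using (2.1) for $S$, these become
$$\partial_k\ln H_i=\Gamma_{ik}-S_{ik},\qquad\partial_kb_{ij}=b_{ik}b_{kj}+b_{ij}(S_{jk}-S_{ik}).$$
Differentiating (5.3) now gives (2.1).

Finally, $H_i(0)=1$, and $H_i=H_j$ on $u^i=u^j$ for $i\sim j$. So $\Gamma_{ij}-S_{ij}$ is holomorphic. $\square$

On $Z$ the functionals are evaluations:
$$\ell_if=f_\alpha(z^\alpha),\qquad \ell_i^*g=\frac{\epsilon_i}{\mu_\alpha}\,g_\alpha(z^\alpha),\qquad i\in I_\alpha.$$
Therefore the restriction of $(\kappa,\phi)$ to $Z$ solves
$$\partial_\gamma\kappa_{\alpha\beta}(\sigma,\tau)=\kappa_{\alpha\gamma}(\sigma,z^\gamma)\,\kappa_{\gamma\beta}(z^\gamma,\tau),\qquad\partial_\gamma\phi_\alpha(\sigma)=\kappa_{\alpha\gamma}(\sigma,z^\gamma)\,\phi_\gamma(z^\gamma),\tag{5.4}$$
with no summation over $\gamma$. The solution induced by (5.3) is
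$$\bar\Gamma^{F,f}_{\alpha\beta}=\kappa_{\alpha\beta}(z^\alpha,z^\beta)\,\frac{\phi_\beta(z^\beta)}{\phi_\alpha(z^\alpha)}.\tag{5.5}$$
Neither formula involves the slices or the weights.

### 5.3 Existence

On $Z$ the definition of $\kappa$ reads
$$\kappa_{\alpha\beta}(\sigma,\tau)=F_{\alpha\beta}(\sigma,\tau)+\sum_\gamma\int_0^{z^\gamma}F_{\alpha\gamma}(\sigma,t)\,\kappa_{\gamma\beta}(t,\tau)\,dt,$$
and similarly for $\phi$. Use the supremum norm on polydiscs of radius $\rho$. Let $F$ vary in a ball of fixed radius, and take $f_\alpha=1$. Then $\kappa-F$ and $\phi-f$ are $O(\rho)$, and their Lipschitz constants in $F$ are $O(\rho)$.

It follows that on the $(z^\alpha,z^\beta)$-plane
$$\bar\Gamma^{F,f}_{\alpha\beta}=F_{\alpha\beta}+\mathcal R_{\alpha\beta}(F),$$
where both $\mathcal R$ and its Lipschitz constant are $O(\rho)$. For small $\rho$, the contraction principle solves the equations
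$$F_{\alpha\beta}=\bar\Gamma_{\alpha\beta}\big|_{(z^\alpha,z^\beta)\text{-plane}}-\mathcal R_{\alpha\beta}(F),\qquad\alpha\ne\beta,\tag{5.6}$$
together with $F_{\alpha\alpha}=0$. After shrinking $\rho$ we may use this $F$ in Lemma 5.3. By the last paragraph of Subsection 5.1, the resulting $\Gamma$ induces $\bar\Gamma$.

On the $\alpha$-th slice, $\Omega$ involves only the $\alpha$-th components. Since $F_{\alpha\alpha}=0$, we get $\kappa_{\alpha\alpha}=0$ and $\phi_\alpha=1$ there. Thus $q_{ij}=0$ and $H_i=1$ on the slice, for $i,j\in I_\alpha$, so $\Gamma$ has the prescribed slices. This completes the proof of Theorem 5.1. $\square$

### 5.4 Integer weights

The hypothesis of Theorem 5.1 cannot be dropped for any integer. Take the clusters $\{1,2\}$ and $\{3\}$, and constant weights with $\epsilon_1+\epsilon_2=m\in\mathbb Z$. Below, $i,j\in\{1,2\}$.

If $m\ge1$, then $X=(u^1-u^2)^m(\epsilon_2,-\epsilon_1)$ solves (2.2) for the first cluster of $\Gamma^0$. With $H_i=1+u^3X^i$, put
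$$\Gamma_{ij}=\Gamma^0_{ij}\frac{H_j}{H_i},\qquad\Gamma_{i3}=\frac{X^i}{H_i},\qquad\Gamma_{3i}=0.$$

If $m\le0$, then $h=1+(u^1-u^2)^{1-m}$ is a conserved density of $\Gamma^0$. Put
$$\Gamma_{ij}=\Gamma^0_{ij},\qquad\Gamma_{i3}=0,\qquad\Gamma_{3i}=\partial_i\ln h.$$

In both cases, substitution in (2.1) shows that $\Gamma$ is a logarithmic solution. It differs from $\Gamma^0$, but has the same slices and the same induced solution.

## 6. Splitting flat natural connections

We call a solution of (2.1) *flat* if $e(\Gamma_{ij})=0$. Fix constants $p_1,\dots,p_r$ and put
$$E=\sum_\alpha\sum_{j\in I_\alpha}(p_\alpha+u^j)\,\partial_j.$$
A flat solution is *bi-flat* if also $E(\Gamma_{ij})=-\Gamma_{ij}$. Away from the poles and from the zeros of the components of $E$, such solutions describe semisimple bi-flat $F$-manifolds with Euler field $E$ [L, Section 2].

The fields $e$ and $E$ are tangent to $Z$. So a flat or bi-flat logarithmic solution induces a flat or bi-flat solution. Its weights are constant, as one sees from the residue of $e(\Gamma_{ij})$. The converse is the following theorem.

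**Theorem 6.1.** *Let $\bar\Gamma$ be a flat holomorphic solution of (2.1) in $r$ variables. Choose clusters of arbitrary sizes, and constant non-zero weights with $\mu_\alpha\notin\mathbb Z$.*

*(a) There is a flat logarithmic solution with these weights that induces $\bar\Gamma$.*

*(b) If $\bar\Gamma$ is bi-flat, there is exactly one bi-flat logarithmic solution with these weights that induces $\bar\Gamma$.*

We prove existence by dressing $S=\Gamma^0$ with an invariant pair $(F,f)$.

### 6.1 An invariant kernel on the collision locus

In case (a), set all $p_\alpha=0$ in the formulas that follow. We keep (5.6), but replace the conditions $f_\alpha=1$ and $F_{\alpha\alpha}=0$ with
$$f_\alpha(\sigma)=1-\int_0^\sigma\sum_\gamma F_{\alpha\gamma}(t,0)\,dt,\tag{6.1}$$
$$(\partial_\sigma+\partial_\tau)F_{\alpha\alpha}+\sum_\gamma F_{\alpha\gamma}(\sigma,0)F_{\gamma\alpha}(0,\tau)=0,\tag{6.2}$$
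$$F_{\alpha\alpha}(\sigma,-\sigma)=-\int_0^1\sum_{\gamma\ne\alpha}(p_\gamma-p_\alpha)F_{\alpha\gamma}(t\sigma,0)F_{\gamma\alpha}(0,-t\sigma)\,dt.\tag{6.3}$$

These equations can again be solved by contraction. The function $f$ in (6.1) is $1+O(\rho)$, with Lipschitz constant $O(\rho)$, so the estimates on $\mathcal R$ still hold. Integrate (6.2) from the line $\tau=-\sigma$, along segments in the direction $(1,1)$. These segments stay in the bidisc and have length $O(\rho)$. For the initial value use (6.3), with the off-diagonal entries replaced by the right-hand side of (5.6).

The resulting map of $F$ has Lipschitz constant $O(\rho)$ and preserves a ball of fixed radius. For its fixed point we have $\bar\Gamma^{F,f}=\bar\Gamma$, as before.

**Lemma 6.2.** *Let $T=e+\partial_\sigma+\partial_\tau$. On $Z$ we have $T\kappa=0$ and $T\phi=0$. In case (b) there are also constants $a_\alpha$ such that, on $Z$,*
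$$\big(E+(p_\alpha+\sigma)\partial_\sigma+(p_\beta+\tau)\partial_\tau+1-a_\alpha+a_\beta\big)\kappa_{\alpha\beta}=0,\qquad\big(E+(p_\alpha+\sigma)\partial_\sigma-a_\alpha\big)\phi_\alpha=0.\tag{6.4}$$

*Proof.* Let $(K,P)$ denote either $(T\kappa,T\phi)$ or the left-hand sides of (6.4). Both are variations under symmetries of (5.4), so $(K,P)$ solves the linearisation of (5.4). The corresponding variation of (5.5) is $e(\bar\Gamma)$ or $(E+1)\bar\Gamma$, which is zero.

Suppose $(K,P)\ne0$, and let $(\hat K,\hat P)$ be its part of lowest degree in $(\sigma,\tau,z)$. By the linearised equations, $(\hat K,\hat P)$ does not depend on $z$. The lowest part of the variation of (5.5) gives
$$\hat K_{\alpha\beta}(z^\alpha,z^\beta)+F_{\alpha\beta}(0,0)\big(\hat P_\beta(z^\beta)-\hat P_\alpha(z^\alpha)\big)=0,\qquad\alpha\ne\beta.$$
To reach a contradiction, it is therefore enough to show that $\hat P=0$ and $\hat K_{\alpha\alpha}=0$.

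For $(T\kappa,T\phi)$, equations (6.1) and (6.2) say precisely that $P$ and $K_{\alpha\alpha}$ vanish at $z=0$. This proves the first claim.

For (6.4), choose $a_\alpha$ so that $P_\alpha$ vanishes at the origin. The first claim and $[e,E]=e$ give $TK=0$ and $TP=0$. Hence $(\partial_\sigma+\partial_\tau)\hat K=0$ and $\partial_\sigma\hat P=0$, and so $\hat P=0$. At $z=0$, subtracting $p_\alpha T\kappa_{\alpha\alpha}=0$, we find
$$K_{\alpha\alpha}=(\sigma\partial_\sigma+\tau\partial_\tau+1)F_{\alpha\alpha}+\sum_\gamma(p_\gamma-p_\alpha)F_{\alpha\gamma}(\sigma,0)F_{\gamma\alpha}(0,\tau).$$
This vanishes on $\tau=-\sigma$, by (6.3). Since $\hat K_{\alpha\alpha}$ is a function of $\sigma-\tau$, it is zero. $\square$

### 6.2 Existence

Let $A$ be the affine map
$$u\mapsto\lambda(u+p_\alpha)-p_\alpha+c,$$
acting on each variable attached to the $\alpha$-th cluster, including $\sigma$ and $\tau$. We take $A$ close to the identity, with $\lambda=1$ in case (a). By Lemma 6.2, for $u\in Z$,
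$$\lambda^{1-a_\alpha+a_\beta}\kappa_{\alpha\beta}(A\sigma,A\tau;Au)=\kappa_{\alpha\beta}(\sigma,\tau;u),\qquad\lambda^{-a_\alpha}\phi_\alpha(A\sigma;Au)=\phi_\alpha(\sigma;u).\tag{6.5}$$

Systems (2.2) and (2.3) for $\Gamma^0$ are invariant under $A$. By the uniqueness in Theorem 4.2,
$$\ell_j(Au)g=\ell_j(u)(g\circ A),\qquad\ell^*_j(Au)g=\ell^*_j(u)(g\circ A).$$
Hence the left-hand sides of (6.5) solve the differential equations (5.2) for all small $u$, on slightly smaller discs. At $u=0$ they equal $(F,f)$. So (6.5) holds off $Z$ as well.

Substituting in (5.3), we obtain $\lambda\,\Gamma_{ij}(Au)=\Gamma_{ij}(u)$. Thus $\Gamma$ is flat, and it is bi-flat in case (b).

### 6.3 Uniqueness in the bi-flat case

Let $\Gamma\ne\Gamma'$ be bi-flat, with the same weights and the same induced solution. We use the notation of Subsection 5.1. There we showed that $\hat\delta_{ik}=0$ for $i\not\sim k$, and that $\hat\delta_{ij}$, for $i\sim j$, depends only on the variables of that cluster.

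For $i\in I_\alpha$ and $k\in I_\beta$, with $\alpha\ne\beta$, let $y_{ik}$ be the part of degree $d+1$ of $\delta_{ik}$. Take the terms of degree $d$ in the difference of the equations (2.1), using (3.1). We obtain
$$\partial_ly_{ik}=\hat\Gamma_{il}(y_{lk}-y_{ik}),\qquad l\in I_\alpha\setminus\{i\},$$
$$\partial_ly_{ik}=\hat\Gamma_{kl}y_{ik}+\hat\Gamma_{lk}y_{il}+\Gamma_{ik}(0)\hat\delta_{kl}+\Gamma_{il}(0)\hat\delta_{lk},\qquad l\in I_\beta\setminus\{k\},$$
and $\partial_ly_{ik}=0$ for $l\notin I_\alpha\cup I_\beta$.

The field $e_\alpha=\sum_{l\in I_\alpha}\partial_l$ is tangent to $Z$. It annihilates $\hat\Gamma$ and the last two terms of the second equation. So $e_\alpha(y_{ik})$ vanishes on $Z$ and has the three properties listed in Subsection 5.1. It is therefore zero.

In the variables of $I_\alpha$, then, $y_{ik}$ solves (2.2) with constant Cauchy data. By Theorem 4.2(a), it does not depend on $i\in I_\alpha$.

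Now let $i,j\in I_\alpha$ and $k\notin I_\alpha$. We have just shown that $\delta_{jk}-\delta_{ik}$ vanishes to order at least $d+2$. By (2.1) and (3.1), $\partial_k\delta_{ij}$ vanishes to order at least $d+1$. The part of degree $d$ of the identity
$$(E-p_\alpha e+1)\,\delta_{ij}=0$$
is therefore $(d+1)\hat\delta_{ij}=0$. So $\hat\delta=0$, a contradiction. This completes the proof of Theorem 6.1. $\square$

### 6.4 Examples

For $r=1$ there is no $\bar\Gamma$, and Theorem 6.1(b) returns the weighted $\epsilon$-system. It is the only bi-flat logarithmic solution with one cluster and the given weights.

For $r=2$ and $p_1\ne p_2$, put
$$h=p_1-p_2+\frac1{\mu_1}\sum_{j\in I_1}\epsilon_ju^j-\frac1{\mu_2}\sum_{j\in I_2}\epsilon_ju^j,\qquad\Gamma_{ij}=\Gamma^0_{ij}-\partial_j\ln h.$$
The function $h$ is a conserved density of $\Gamma^0$, with $e(h)=0$ and $E(h)=h$. So $\Gamma$ is a bi-flat solution, obtained by a reciprocal transformation as in [AL1]. It induces
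$$\bar\Gamma_{12}=-\bar\Gamma_{21}=\frac1{(p_1+z^1)-(p_2+z^2)}.$$
Hence it is the unique bi-flat splitting, with weights $\epsilon_j$, of the two-component $\epsilon$-system with $\epsilon=1$.

For $r=3$, bi-flat solutions are governed by the full family of Painlevé VI equations [L]. By Theorem 6.1, each of them extends to bi-flat $F$-manifolds of every dimension $n>3$, with the weights as additional parameters. More generally, the bi-flat logarithmic solutions with non-integer total weights are classified by their weights and by the bi-flat solution they induce on the collision locus.
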